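\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def \mcd {{\mathscr D}}
\def \mci {{\mathscr I}}
\def \mcl {{\mathscr L}}
\def \mcr {{\mathscr R}}
\def \mcv {{\mathscr V}}
\def \mcw {{\mathscr W}}
\def \mbr {{\mathbb R}}
\def \loc {{\mathrm{loc}}}
\def \La {\Lambda}
\def \p {\partial}

\begin{document}
\title{Streak artifacts in X-ray tomography via tangent vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wang and Zou proved that the beam hardening artifacts of a non-convex metal object are conormal to its boundary, its bitangent lines and its inflectional tangent lines. We give a short proof of their theorem, with the same hypotheses and the same orders. It rests on one integration by parts and on an explicit pair of vector fields that serves for both kinds of lines.
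\end{abstract}
\maketitle

\section{Introduction}

We study the streaks that beam hardening leaves in CT images, starting from the model of Park, Choi and Seo \cite{PCS}. Let $D\subset\mbr^2$ be the region occupied by metal and let $\mcr$ be the Radon transform. Suppose that the beam carries energies in $[E_0-\epsilon,E_0+\epsilon]$, and that the attenuation at energy $E$ is $f_{E_0}+(E-E_0)f$, with $f$ a constant multiple of $\chi_D$. The measured data are then
\[
\mcr f_{E_0}+F(\mcr f),\qquad F(t)=-\ln\frac{\sinh(\epsilon t)}{\epsilon t}.
\]
The filtered backprojection $\mcr^*\mci^{-1}$ returns $f_{E_0}$ together with the error
\[
f_{MA}=\mcr^*\mci^{-1}F(\mcr f).
\]
The following result of Wang and Zou \cite{WZ} locates the singularities of this error.

\begin{theorem}\label{thm-supp}
Let $D$ be a bounded, simply connected domain whose boundary $\gamma$ is smooth and satisfies (A1) and (A2) of Section \ref{sec-main}. Then $f_{MA}$ is smooth outside the union of $\gamma$, its bitangent lines and its inflectional tangent lines.
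\end{theorem}

This is a consequence of their main theorem, which gives the conormal regularity of the artifacts for any smooth $F$ and for $f$ of finite conormal regularity. We state it as Theorem \ref{thm-main}.

The streaks were described by wave front sets in \cite{PCS}, and by paired Lagrangian distributions in Palacios--Uhlmann--Wang \cite{PUW}. Chihara \cite{Ch1,Ch2} considered $d$-plane and geodesic transforms. Katsevich \cite{Ka} treated piecewise smooth coefficients in a more accurate physical model by explicit expansions. At inflectional tangents he obtains a wave front inclusion, in the spirit of Theorem \ref{thm-supp}. Webber and Katsevich \cite{WK} studied cone beam data. The only proof of Theorem \ref{thm-main} known to us is the original one. It moves pseudodifferential operators across $\mcr$ with Fourier integral parametrices. At the crossings in the sinogram it uses the microlocal completeness and decomposition theorems of Melrose--Ritter \cite{MR}. At the cusps it uses a normal form, the marked Lagrangian distributions of Melrose \cite{Me1}, and a blow-up theorem of S\'a Barreto \cite{Sa}.

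Our goal is to show that none of these tools is needed. On the sinogram we use only the smooth vector fields tangent to the curve of tangent lines of $\gamma$. Bounded functions regular under such fields are stable under composition with $F$, however singular the curve may be. An integration by parts carries regularity across $\mcr$ and $\mcr^*$ whenever the symbols of the fields on one side are combinations of those on the other. What remains is to check that the sinogram has enough tangent fields. Near a bitangent or an inflectional tangent there are at most two tangent lines of each slope, and linear interpolation between them produces the fields we need. Beyond calculus we use the Fourier slice theorem, Whitney's theorem on even functions, Moser's inequality in one variable, and the basic pseudodifferential calculus for the single operator $|D|$.

Several ingredients have well-known antecedents. The spaces and their algebra property come from \cite{MR}, and the scheme of finding an algebra that contains $\mcr f$ is that of \cite{WZ}. The Legendre transform description of the singularities of $\mcr f$ goes back to Ramm--Zaslavsky \cite{RZ}. Smooth vector fields tangent to a cusp are classical, see Arnold \cite{Ar}, and Beals \cite{Be} for nonlinear waves. Lemma \ref{lm-transfer} is a variant of the usual way of pushing forward conormal functions by lifting vector fields, as in \cite{Me2}.

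We state the theorem in Section \ref{sec-main} and construct the vector fields in Section \ref{sec-fields}. Section \ref{sec-commute} moves them across the Radon transform, Section \ref{sec-non} deals with $F$, and Section \ref{sec-proof} completes the proof. Section \ref{sec-infty} is a complement on test fields without compact support.

\section{Statement of the main result}\label{sec-main}

Let $\mcv$ be a family of smooth, real, compactly supported vector fields on an open set $\Omega\subset\mbr^2$. Following \cite{MR}, we put
\[
I_kH^s(\Omega;\mcv)=\{u: V_1\cdots V_ju\in H^s(\Omega)\text{ for all }0\le j\le k,\ V_i\in\mcv\}.
\]
We define $I_kH^s_\loc$ likewise and write $L^2$ for $H^0$. By the Leibniz rule, these spaces are preserved by smooth cutoffs. For a collection $S$ of curves, $\mcv(S)$ is the family of all such fields tangent to every curve in $S$.

The definition in \cite{WZ} does not specify the behavior of the fields at infinity, and the proof there tests with operators microsupported over a bounded set. Some restriction is necessary, see Remark \ref{rm-growth}. Compact support is the natural one, but we show in Section \ref{sec-infty} that the theorem also holds for fields that are bounded with all their derivatives.

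The hypotheses on $\gamma=\p D$ are those of \cite{WZ}.
\begin{enumerate}
\item[(A1)] Every zero of the curvature of $\gamma$ is simple. These zeros are the inflection points.
\item[(A2)] A tangent line touches $\gamma$ either at one or two points of nonzero curvature, or at one inflection point and nowhere else.
\end{enumerate}
Let $\mcl$ be the set of lines that touch $\gamma$ twice or at an inflection point. It is finite, see Remark \ref{rm-finite}. Put
\[
\mcd^s_k(\mcl)=\sum_{L\in\mcl}I_kH^s(\mbr^2;\mcv(L,\gamma)),
\]
to be read as $I_kH^s(\mbr^2;\mcv(\gamma))$ if $\mcl$ is empty.

\begin{theorem}[{\cite[Theorem 2.1]{WZ}}]\label{thm-main}
Let $D$ be as in Theorem \ref{thm-supp}. If $f\in L^\infty\cap I_kL^2(\mbr^2;\mcv(\gamma))$ is real valued with compact support and $F:\mbr\to\mbr$ is smooth, then
\[
\mcr^*\mci^{-1}F(\mcr f)\in\mcd_k^{-1/2}(\mcl).
\]
In particular, away from $\gamma$ it belongs to $I_kH^{-1/2}(\mbr^2;\mcv(\mcl))$.
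\end{theorem}

Fields tangent to $\gamma$ annihilate $\chi_D$, so the theorem applies to $f_{MA}$ for every $k$. Near a point outside $\gamma$ and the lines of $\mcl$, all derivatives of $f_{MA}$ then lie in $H^{-1/2}_\loc$. This proves Theorem \ref{thm-supp}.

\section{Vector fields on the sinogram space}\label{sec-fields}

\subsection{Points and lines}
Let $M$ be the space of lines $\{z\cdot\theta=s\}$, where $\theta=(\cos\phi,\sin\phi)$, with the measure $ds\,d\phi$, $0\le\phi<\pi$. Constant factors play no role, so we take $\mci^{-1}=|D_s|$.

Fix $\ell\in M$ and Euclidean coordinates $(x,y)$ in which $\ell=\{y=0\}$. We write non-vertical lines as $y=xp-q$, so that $(p,q)$ are coordinates on $M$ centered at $\ell$. In these coordinates
\begin{equation}\label{eq-R}
\mcr f(p,q)=\sqrt{1+p^2}\int f(x,xp-q)\,dx,\qquad
\mcr^*g(x,y)=\int g(p,xp-y)\,\frac{dp}{1+p^2}.
\end{equation}
The pairs consisting of a point and a line through it form the manifold
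\[
Z=\{(x,y,p,q):y+q=xp\},
\]
on which both $(x,y,p)$ and $(p,q,x)$ are coordinates. The exchange of $(x,y)$ with $(p,q)$ preserves $Z$.

To vector fields $V=a\p_x+b\p_y$ on the plane and $W=\alpha\p_p+\beta\p_q$ on $M$ we attach the functions
\[
\sigma_V=b-pa,\qquad \sigma_W=\beta-x\alpha
\]
on $Z$, and call them symbols. Thus $\sigma_V$ vanishes where $V$ is parallel to the line. We say that one family of fields \emph{controls} another on an open set $Z'\subset Z$ if, near each point of $Z'$, every symbol from the second family is a finite combination, with smooth coefficients, of symbols from the first. We will verify this with Hadamard's lemma: a smooth function vanishing on a submanifold is locally such a combination of defining functions with independent differentials.

Let $\La\subset Z$ consist of the points of $\gamma$ paired with their non-vertical tangent lines. Where $\gamma$ is a graph $y=h(x)$, the curve $\La$ is given by
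\begin{equation}\label{eq-La}
p=h'(x),\qquad q=xh'(x)-h(x),\qquad\text{so that }dq=x\,dp\text{ along }\La.
\end{equation}
For a bounded open neighborhood $U$ of the origin in the $(p,q)$ plane, let $Z_U$ be the part of $Z$ over $U$. Let $\mcw$ be the family of smooth, real, compactly supported fields $W$ on $U$ such that $\sigma_W=0$ on $\La\cap Z_U$.

\begin{lemma}\label{lm-easy}
$\mcw$ is a Lie algebra, and $\mcv(\gamma)$ controls $\mcw$ on $Z_U$.
\end{lemma}

\begin{proof}
The curve $x\mapsto(p,q)$ in \eqref{eq-La} has velocity $h''(x)(1,x)$. Where $h''\ne0$, the condition $\sigma_W=0$ says that $W$ is tangent to this immersed curve, and this property passes to brackets. The zeros of $h''$ are isolated, so the symbol of a bracket vanishes on all of $\La\cap Z_U$ by continuity.

Near a point of $\La$, the fields $\p_x+h'\p_y$ and $(y-h)\p_y$ are tangent to $\gamma$. Their symbols $h'-p$ and $y-h$ are independent defining functions of $\La$, so Hadamard's lemma applies to $\sigma_W$. At a point outside $\La$, either $(x,y)\notin\gamma$ or the line is transversal to $\gamma$ at $(x,y)$. In both cases some $V\in\mcv(\gamma)$ has $\sigma_V\neq0$ there, and we divide by $\sigma_V$.
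\end{proof}

\subsection{Bitangents and inflectional tangents}
We now choose $U$. Around each point where $\ell$ touches $\gamma$, take the arc of $\gamma$ on which the slope satisfies $|p|<\delta$, with $\delta$ small. Let $\La_\delta$ be the part of $\La$ over these arcs. The tangent lines at the other points of $\gamma$ form a compact subset of $M$ that omits $\ell$. Once $\delta$ is fixed, we can therefore take $U\subset\{|p|<\delta\}$ so small that
\[
\La\cap Z_U\subset\La_\delta\subset\La.
\]
The next lemma describes the two kinds of lines in $\mcl$ by the same equations.

\begin{lemma}\label{lm-QK}
Let $\ell\in\mcl$. For small $\delta$ there are smooth functions $A,B,\mu,\nu$ of $p\in(-\delta,\delta)$ such that
\[
\La_\delta=\{Q=K=0\},\qquad\text{where}\quad Q=x^2+Ax+B,\quad K=q-\mu x-\nu.
\]
Moreover $dQ\ne0$ on $\{Q=0\}$, $\nu(0)=0$, and $\mu/p$ is smooth and nowhere zero.
\end{lemma}

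\begin{proof}
If $(x_+,q_+)$ and $(x_-,q_-)$ are the two points of $\La_\delta$ with slope $p$, we set
\begin{equation}\label{eq-interp}
Q=(x-x_+)(x-x_-),\qquad \mu=\frac{q_+-q_-}{x_+-x_-},\qquad \nu=\frac{q_++q_--\mu(x_++x_-)}{2}.
\end{equation}
These two points are then the solutions of $Q=K=0$.

Suppose that $\ell$ is a bitangent. Then $p$ is a coordinate on both arcs, so $x_\pm$ and $q_\pm$ are smooth in $p$, and $x_+\ne x_-$. We have $q_\pm(0)=0$, and $q_\pm'=x_\pm$ by \eqref{eq-La}. Hence $\mu(0)=\nu(0)=0$ and $\mu'(0)=1$, which proves the lemma in this case.

Suppose that $\ell$ is an inflectional tangent. After a translation and a reflection, $h(x)=cx^3+O(x^4)$ with $c>0$. Then $t=x\sqrt{h'(x)/x^2}$ is a smooth coordinate on the arc, and by \eqref{eq-La}
\[
p=t^2,\qquad x(t)=\lambda t+O(t^2),\qquad q(t)=\tfrac23\lambda t^3+O(t^4),\qquad\lambda>0.
\]
Take $x_\pm=x(\pm t)$ and $q_\pm=q(\pm t)$ in \eqref{eq-interp}. Since $x_+-x_-$ has a simple zero at $t=0$, the functions $A,B,\mu,\nu$ are smooth and even in $t$. By Whitney's theorem \cite{Wh}, a smooth even function of $t$ is of the form $\varphi(t^2)$ with $\varphi$ smooth near $0$. Thus all four extend to smooth functions of $p$ near $0$, and
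\[
\mu=\tfrac23p+O(p^2),\qquad \nu(0)=0,\qquad A^2-4B=4\lambda^2p+O(p^2).
\]
The last formula shows that, for small $\delta$, the quadratic $Q$ has no real roots when $p<0$ and simple roots when $p>0$. It also gives $\p_pQ=-\lambda^2\neq0$ at the double root $x=p=0$.
\end{proof}

\begin{remark}\label{rm-finite}
If $K=0$ at two distinct points of $Z$ over the same line, then $\mu(p)=0$, and hence $p=q=0$. So for small $\delta$, and whether or not $\ell\in\mcl$, the set $U$ contains no line of $\mcl$ other than $\ell$. Since the tangent lines form a compact set, $\mcl$ is finite.
\end{remark}

Put $\mcv_\ell=\mcv(\ell,\gamma)$ if $\ell\in\mcl$, and $\mcv_\ell=\mcv(\gamma)$ otherwise. The following is the key step.

\begin{prop}\label{prop-div}
$\mcw$ controls $\mcv_\ell$ on $Z_U$.
\end{prop}

\begin{proof}
Let $V\in\mcv_\ell$, so that $\sigma_V=0$ on $\La$. A function of $(p,q,x)$ that is affine in $x$ is the symbol of a vector field on $U$. If it vanishes on $\La_\delta$, then cutoffs of this field belong to $\mcw$. It is therefore enough to express $\sigma_V$ as a combination of affine functions of $x$ that vanish on $\La_\delta$.

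If $\ell$ is not tangent to $\gamma$, then $\La_\delta$ is empty and we use the function $1$. If $\ell$ is tangent to $\gamma$ and $\ell\notin\mcl$, then $\La_\delta=\{x=x_0(p),\ q=q_0(p)\}$ with $x_0,q_0$ smooth. We use $x-x_0(p)$ and $q-q_0(p)$, and apply Hadamard's lemma.

If $\ell\in\mcl$, we use
\begin{equation}\label{eq-gen}
K=(q-\nu)-\mu x\qquad\text{and}\qquad xK+\mu Q=\mu B+(q-\nu+\mu A)x.
\end{equation}
In the coordinates $(x,p,K)$, write $\sigma_V=cK+r(x,p)$ with $c$ and $r$ smooth. Since $\sigma_V$ vanishes on $\La_\delta$, the function $r$ vanishes on $\{Q=0\}$, so $r/Q$ is smooth. The set $\{p=K=0\}=\{p=q=0\}$ consists of the points of $\ell$ paired with $\ell$. As $V$ is tangent to $\ell$, we get $r(x,0)=0$. By continuity $r/Q$ also vanishes at $p=0$, so $r_1=r/(\mu Q)$ is smooth. Hence
\begin{equation}\label{eq-div}
\sigma_V=(c-xr_1)K+r_1(xK+\mu Q).\qedhere
\end{equation}
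\end{proof}

For example, if $\gamma$ is locally $y=x^3$, then \eqref{eq-gen} gives the fields $\frac23p\p_p+q\p_q$ and $-q\p_p-\frac29p^2\p_q$, which are tangent to the cusp $27q^2=4p^3$.

\section{Commuting the Radon transform with vector fields}\label{sec-commute}

Let $g\in L^2(M)$ have compact support, and let $\tilde g(\rho,\theta)$ be its Fourier transform in $s$. The adjoint form of the Fourier slice theorem \cite[Section II.1]{Na} reads
\begin{equation}\label{eq-slice}
\widehat{\mcr^*g}(\rho\theta)=2\pi|\rho|^{-1}\tilde g(\rho,\theta),\qquad\text{so that}\qquad \mcr^*\mci^{-1}g=|D|\mcr^*g.
\end{equation}
Polar coordinates and Plancherel's theorem give
\begin{equation}\label{eq-planch}
\big\||D|^{1/2}\mcr^*g\big\|_{L^2(\mbr^2)}=C\|g\|_{L^2(M)}.
\end{equation}
Hence $\mcr^*\mci^{-1}g\in H^{-1/2}(\mbr^2)$. Since $|\xi|^{-1}$ is integrable on the unit disc, \eqref{eq-planch} also bounds the $L^1$ norm of $\widehat{\mcr^*g}$ there. So $\mcr^*$ is continuous from $L^2$ to $H^{1/2}_\loc$.

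For a smooth weight $w(x,y,p)$ on $Z$, define
\[
T_wg(x,y)=\int w(x,y,p)\,g(p,xp-y)\,dp.
\]
When $w$ has compact support, $T_w$ is continuous on distributions, because both projections of $Z$ are submersions.

\begin{lemma}\label{lm-transfer}
Let $\mcv_1$ and $\mcv_2$ be families of fields on open subsets $\Omega_1$ of the $(x,y)$ plane and $\Omega_2$ of the $(p,q)$ plane. Suppose that $\mcv_2$ controls $\mcv_1$ on $Z'=Z\cap(\Omega_1\times\Omega_2)$. Then for every $w\in C_c^\infty(Z')$,
\[
T_w:I_kL^2_\loc(\Omega_2;\mcv_2)\to I_kH^{1/2}(\Omega_1;\mcv_1).
\]
The same holds with the roles of $(x,y)$ and $(p,q)$ exchanged.
\end{lemma}

\begin{proof}
Let $k=0$. Write $(1+p^2)w=\int e^{i\tau p}w_\tau(x,y)\,d\tau$. The $w_\tau$ have a common compact support, and all their derivatives decrease rapidly in $\tau$. Choose $\chi\in C_c^\infty(\Omega_2)$ equal to $1$ on the projection of $\operatorname{supp}w$. Then
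\begin{equation}\label{eq-expand}
T_wg=\int w_\tau\,\mcr^*(e^{i\tau p}\chi g)\,d\tau,
\end{equation}
and the integral converges in $H^{1/2}$.

Now let $k\geq1$ and $V\in\mcv_1$. By a partition of unity, $w\sigma_V=\sum_jw_j\sigma_{W_j}$, a finite sum with $w_j\in C_c^\infty(Z')$ and $W_j=\alpha_j\p_p+\beta_j\p_q\in\mcv_2$. For smooth $g$ put $G(x,y,p)=g(p,xp-y)$. The chain rule gives
\[
VG=-\sigma_V\,\p_qg,\qquad \sigma_{W_j}\,\p_qg=W_jg-\alpha_j\,\p_pG.
\]
Integrating by parts in $p$, we obtain
\begin{equation}\label{eq-ibp}
VT_wg=T_{Vw}\,g-\sum_jT_{w_j}(W_jg)-\sum_jT_{\p_p(w_j\alpha_j)}\,g,
\end{equation}
where the weights are differentiated in the coordinates $(x,y,p)$. This identity extends to distributions by continuity. Both $g$ and $W_jg$ lie in $I_{k-1}L^2_\loc$, so by induction the right side lies in $I_{k-1}H^{1/2}$. This proves the first assertion. The second is the same statement with the variables renamed, since $Z$ and the symbols are symmetric under the exchange.
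\end{proof}

\section{The nonlinear composition}\label{sec-non}

The next lemma is the algebra property of Melrose and Ritter \cite{MR}. We include a proof to make clear that the singularities of the underlying curve play no role. It uses Moser's inequality \cite{Mo}, \cite[Chapter 13, Section 3]{Ta}: if $F$ is smooth, $F(0)=0$, and $\varphi\in H^k(\mbr)$ is real with $|\varphi|\le m$, then
\begin{equation}\label{eq-moser}
\|F(\varphi)\|_{H^k(\mbr)}\le C(F,k,m)\big(1+\|\varphi\|_{H^k(\mbr)}\big).
\end{equation}

\begin{lemma}\label{lm-F}
Let $\mcw$ be any Lie algebra of smooth, real, compactly supported fields on a bounded open set $U$. If $g\in L^\infty(U)\cap I_kL^2_\loc(U;\mcw)$ is real and $F$ is smooth with $F(0)=0$, then $F(g)\in I_kL^2(U;\mcw)$.
\end{lemma}

\begin{proof}
Reordering a product of elements of $\mcw$ changes it by shorter products, and
\[
\sum_{\pi\in S_j}W_{\pi(1)}\cdots W_{\pi(j)}=\sum_{J\subset\{1,\dots,j\}}(-1)^{j-|J|}\Big(\sum_{i\in J}W_i\Big)^j.
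\]
By induction on the length, it is enough to show that $W^jF(g)\in L^2(U)$ for a single $W\in\mcw$ and $j\le k$.

Let $\Phi_t$ be the flow of $W$, and put $v^\sharp(t,z)=v(\Phi_tz)$. The map $(t,z)\mapsto(t,\Phi_tz)$ is a diffeomorphism of $\mbr\times U$ whose Jacobian is bounded above and below for bounded $t$. Also $\p_t^jv^\sharp=(W^jv)^\sharp$ as distributions. So for any bounded open interval $I$,
\[
W^jv\in L^2(U)\text{ for all }j\le k\iff v^\sharp\in L^2(U;H^k(I)).
\]
The function $g$ has this property. Take $\kappa\in C_c^\infty(\mbr)$ real and equal to $1$ on $I$, apply \eqref{eq-moser} to $\kappa\,g^\sharp(\cdot,z)$, then square and integrate in $z$. This gives $F(g)^\sharp=F(g^\sharp)\in L^2(U;H^k(I))$.
\end{proof}

\section{Regularity of the artifacts}\label{sec-proof}

It remains to account for the filter and to combine the lemmas.

\begin{lemma}\label{lm-filter}
Let $g\in L^2(M)$ have compact support. If $\mcr^*g\in I_kH^{1/2}_\loc(\mbr^2;\mcv)$, then $\mcr^*\mci^{-1}g\in I_kH^{-1/2}(\mbr^2;\mcv)$.
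\end{lemma}

\begin{proof}
Put $v=\mcr^*g$. We know that $\mcr^*\mci^{-1}g=|D|v\in H^{-1/2}(\mbr^2)$. Let $P$ be a Fourier multiplier with a smooth symbol equal to $|\xi|$ for $|\xi|\ge1$. We use three standard facts \cite[Section 18.1]{Ho}: pseudodifferential operators of order one are pseudolocal, they map $H^{1/2}$ to $H^{-1/2}$, and their commutators with compactly supported vector fields again have order one.

Given $V_1,\dots,V_j\in\mcv$ with $1\le j\le k$, take $\psi\in C_c^\infty$ equal to $1$ near their supports. Near these supports, $|D|v-P(\psi v)$ is smooth. Commuting the fields past $P$, we write $V_1\cdots V_jP(\psi v)$ as a sum of operators of order one applied to subproducts $V_{i_1}\cdots V_{i_m}(\psi v)$. These subproducts lie in $H^{1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Since $\mci^{-1}$ annihilates constants, we may assume $F(0)=0$. Then $\mcr f$ and $g=F(\mcr f)$ are bounded and have compact support in $M$.

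Fix a line $\ell$, let $U$ and $\mcw$ be as in Section \ref{sec-fields}, and let $\chi\in C_c^\infty(U)$. By \eqref{eq-R}, $\chi\mcr f$ is the image of $f$ under an operator $T_w$ with the variables exchanged. The weight is $\sqrt{1+p^2}\,\chi\psi$, where $\psi\in C_c^\infty(\mbr^2)$ equals $1$ on $\operatorname{supp}f$. Lemmas \ref{lm-easy} and \ref{lm-transfer} give $\mcr f\in I_kL^2_\loc(U;\mcw)$, and Lemma \ref{lm-F} gives $g\in I_kL^2(U;\mcw)$.

Next, for any $\psi\in C_c^\infty(\mbr^2)$ we have $\psi\mcr^*(\chi g)=T_wg$ with $w=\psi\chi/(1+p^2)$. Proposition \ref{prop-div} and Lemma \ref{lm-transfer} give $\mcr^*(\chi g)\in I_kH^{1/2}_\loc(\mbr^2;\mcv_\ell)$. By Lemma \ref{lm-filter},
\begin{equation}\label{eq-piece}
u_\ell:=\mcr^*\mci^{-1}(\chi g)\in I_kH^{-1/2}(\mbr^2;\mcv_\ell).
\end{equation}

Cover $\operatorname{supp}g$ by finitely many of the sets $U$, and let $\chi$ run through a subordinate partition of unity. Then $\mcr^*\mci^{-1}g$ is a finite sum of terms \eqref{eq-piece}. Each belongs to $\mcd_k^{-1/2}(\mcl)$, because $\mcv(L,\gamma)\subset\mcv(\gamma)$ for every $L$. Finally, a field in $\mcv(\mcl)$ supported away from $\gamma$ belongs to every $\mcv_\ell$, which gives the last assertion.
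\end{proof}

\section{Behavior at infinity}\label{sec-infty}

The proof is now complete. We close by showing how far the support condition on the test fields can be relaxed. Let $C_b^\infty$ denote the functions that are bounded with all their derivatives.

\begin{prop}
The conclusion \eqref{eq-piece}, and hence Theorem \ref{thm-main}, remains true for tangent fields with coefficients in $C_b^\infty$.
\end{prop}

\begin{proof}
We have $|D_s|=\sqrt{1+p^2}\,|D_q|$. So $u_\ell=|D_y|T_1g_0$, where $g_0=\chi g/\sqrt{1+p^2}$ lies in $I_kL^2(U;\mcw)$ and has compact support. Fix a large $R$. Bounded regions are covered by \eqref{eq-piece}. For $|x|\le2R$ and large $|y|$, the function $u_\ell$ is a constant multiple of $\iint g_0(p,q)(y-xp+q)^{-2}\,dp\,dq$, so all its derivatives are $O(y^{-2})$. It remains to treat $|D_y|T_wg_0$, where $w(x,p)\in C_b^\infty$ is supported in $\{|x|\ge R,\ |p|\le\delta'\}$ for some $\delta'<\delta$. We call such weights admissible.

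A product of test fields is a $C_b^\infty$ combination of products of model fields, of no greater length. The model fields are $\p_x,y\p_y$ if $\ell\in\mcl$, and $\p_x,\p_y$ otherwise. Their commutators with $|D_y|$ are constant multiples of $|D_y|$, and $|D_y|^{1/2}L^2\subset H^{-1/2}$. It therefore suffices to show that
\[
|D_y|^{1/2}V_1\cdots V_jT_wg_0\in L^2(\mbr^2),\qquad j\le k,
\]
for model fields $V_i$, all admissible $w$, and all compactly supported $g_0\in I_kL^2(U;\mcw)$.

For $j=0$ this follows from \eqref{eq-planch} and \eqref{eq-expand}, since $w_\tau$ now depends only on $x$. We then use \eqref{eq-ibp} and induction. As $T_{qw}g_0=T_w(qg_0)$, we need only check that the new weights have the form $w'+qw''$ with $w',w''$ admissible.

If $\ell\notin\mcl$, then $\sigma_V$ is $-p$ or $1$. We divide it by the symbol $1$ or $x-x_0(p)$, for which $\alpha$ is constant, and the new weights are admissible. If $\ell\in\mcl$, then $\sigma_V$ is $-p$ or $y=-K+(p-\mu)x-\nu$. Thus $\sigma_V=cK+r$, with $c$ constant and $r$ affine in $x$ and zero at $p=0$. On $\operatorname{supp}w$ we have \eqref{eq-div}, and both $r_1=r/(\mu Q)$ and $xr_1$ are bounded with all their derivatives. So $w_1=w(c-xr_1)$, $w_2=wr_1$ and $xw_2$ are admissible. By \eqref{eq-gen}, $\alpha_1=\mu$ and $\alpha_2=\nu-\mu A-q$. Since $\p_pq=x$ in the coordinates $(x,y,p)$, the weights $\p_p(w_j\alpha_j)$ have the required form.
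\end{proof}

\begin{remark}\label{rm-growth}
For $k\ge1$, fields of unrestricted growth cannot be allowed. Take $F(t)=t^2$ and $f\in C_c^\infty$ such that $\int(\mcr f)^2ds$ depends on $\theta$, for instance a radial bump stretched in one direction. By \eqref{eq-slice}, $u=\mcr^*\mci^{-1}F(\mcr f)$ is smooth and square integrable, and $\hat u$ is discontinuous at $0$. So $u$ does not have compact support, and $\nabla u\ne0$ at a sequence of points that tends to infinity and avoids $\gamma$ and the lines of $\mcl$. A field $V$ supported in small discs around these points is tangent to all the curves. If it grows fast enough, then $Vu\notin H^{-1/2}(\mbr^2)$.
\end{remark}

\end{document}
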